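\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\s}[1]{_{(#1)}}
\newcommand{\Ten}{{\textstyle\bigotimes}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{A short proof of initiality for Shulman's\\ monoidal type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof that Shulman's type theory for symmetric
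  monoidal categories presents the free prop on an arbitrary
  signature.  Applying generators one at a time to a list of variables
  produces a tuple of terms, from which the applications that were
  made can be read off.  Sorting them by height shows that the tuple
  determines their composite in every prop.  The admissibility of the
  structural rules is a consequence of this argument, so no cut
  elimination is needed.  We also recover the uniqueness of
  derivations and the theorem on presented props.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Initiality for monoidal type theories}

A type theory can be used to calculate in a class of categories once
its syntax is known to form a free category of that class.  For
algebraic theories and categories with finite products, this
\emph{initiality theorem} is easy: terms compose by substitution, and
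they are interpreted by recursion on their structure.

Symmetric monoidal categories are less accommodating, since an
operation may have several outputs or none.  Shulman~\cite{Shu21}
introduced a type theory for them, modelled on Sweedler notation, in
which an operation with $n\ge1$ outputs contributes $n$ terms, while
operations without outputs are collected after a bar.  For instance,
from generators
\[
  u:()\to(A,B)\qquad g:B\to()\qquad h:E\to C\qquad f:(A,C)\to D
\]
one derives the judgment
\begin{equation}\label{eq:ex}
  y:E\vdash \bigl(f(u^a\s1,h(y))\mid g(u^a\s2)\bigr):D,
\end{equation}
where the label $a$ records that $u^a\s1$ and $u^a\s2$ come from the
same use of $u$.  Neither of these two terms denotes a morphism by
itself, so recursion on individual terms is unavailable.
Nevertheless, the main theorem of~\cite{Shu21} says that derivable
judgments, up to renaming labels and reordering what follows the bar,
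form the free prop on the signature.

The proof in \cite[\S\S4--5]{Shu21}, which is the only earlier one we
know, works with derivations throughout.  It first shows that they are
unique.  Then exchange, postcomposition with a generator, substitution
and tensor product are each constructed as transformations of
derivations.  Finally derivations are interpreted by recursion, and
the interpretation must be checked against these transformations.
Here we prove the same theorem, for the same rules, in such a way
that:
\begin{itemize}
\item The axioms of a prop are checked on arbitrary tuples of terms,
  where they are the ordinary laws of substitution.
\item The universal property comes from swapping two adjacent
  applications of generators.
\item The typing rules enter through a single proposition.  No
  derivation is transformed, and the uniqueness of derivations is not
  used.
\end{itemize}

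\subsection{Terms as histories}

Two composites that ought to represent~\eqref{eq:ex} are
\begin{gather*}
  (\id_D\otimes g)(f\otimes\id_B)(\id_A\otimes\mathsf{swap}_{B,C})
    (u\otimes\id_C)\,h,\\
  f\,(\id_A\otimes h)(\id_A\otimes g\otimes\id_E)(u\otimes\id_E).
\end{gather*}
Think of them as programs acting on the variable $y$, each generator
consuming some terms and producing others.  The first applies
$h,u,f,g$ in that order, and the second applies $u,g,h,f$.  Both
return~\eqref{eq:ex}.  This result remembers every application that
was made, with its arguments, because a term that is consumed survives
as a subterm.  Only the order has been forgotten.

Now give the applications their heights as syntax trees: $0$ for $u$,
$1$ for $h$ and $g$, and $2$ for $f$.  An application cannot consume
the outputs of one that is at least as high.  So whenever it comes
directly after such an application, the two can be swapped by the
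interchange law.  In this way both programs are sorted into the order
$u,h,g,f$, and the two composites are equal.  Moreover, the sorted
program, cut into blocks of constant height, is the typing derivation
of~\eqref{eq:ex}.  The general proof consists of these observations.

\subsection{Some remarks on earlier work}

The syntax, the rules, the height function and the theorems are due to
Shulman, who also explains that derivations correspond to layered
graphs.  What is offered here is a different proof, and its
ingredients have precedents.  Commuting independent events is the
basic move of trace theory~\cite{Maz77}, and grouping them by height
gives the normal form of Cartier and Foata~\cite{CF69}.  Naming an
event by its history is standard for unfoldings of Petri
nets~\cite{NPW81,Eng91}, whose vocabulary of firing we borrow; for the
relation between nets and monoidal categories see~\cite{MM90,Koc22}.
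Working inside a larger syntax with no linearity constraint is close
to the method of Bernardy and Spiwack~\cite{BS21}, who evaluate linear
programs in a free cartesian category.

Free symmetric monoidal categories can also be described by string
diagrams~\cite{JS91} or by acyclic hypergraphs~\cite{BGKSZ22}.
Swapping adjacent vertices is a familiar argument in that setting; see
for example \cite[\S6.2]{Kay20}.  To deduce Shulman's theorem that
way, one needs both the freeness theorem for graphs and a dictionary
between graphs and judgments that respects composition.  We need
neither, since the terms already name all the wires and vertices.
Rom\'an's do-notation~\cite[\S1.4]{Rom24} is another syntax for the
same categories.  It records an order of execution, and the swap is
imposed on it as an equation.  In Shulman's syntax the order is
absent, and the point is to show that nothing else has been lost.

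\section{Props}\label{sec:props}

\begin{defn}
  A \textbf{prop} is a symmetric strict monoidal category whose
  objects are the finite lists over a given set of \textbf{types},
  tensored by concatenation.  A morphism of props is a strict
  symmetric monoidal functor induced on objects by a function on
  types.  A \textbf{signature} $\cG$ is a set of types together with a
  set $\cG(\vec A;\vec B)$ of \textbf{generators} for each pair of
  lists of types.  Every prop has an underlying signature.
\end{defn}

The only outside result we use is the coherence
theorem~\cite[Chapter~XI]{ML98}.  It says that in a prop, a composite
of tensor products of identities and symmetries, with a given domain,
depends only on the permutation of positions that it induces.  Thus
permutations determine morphisms, compatibly with composition and
tensor product.

This lets us tensor over a finite \emph{set} $S$ whose elements have
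been assigned types.  Each ordering of $S$ gives a list of types, and
any two orderings are related by exactly one permutation.  We identify
all these lists along these permutations and write $\Ten S$ for the
result.  A morphism into or out of $\Ten S$ may then be written in
whichever ordering is convenient.

In particular, given $\phi:\Ten I\to\Ten O$ and a set $R$ disjoint
from $I$ and $O$, we have a morphism
\begin{equation}\label{eq:pad}
  \id\otimes\phi\otimes\id:\Ten(I\sqcup R)\to\Ten(O\sqcup R).
\end{equation}
It does not depend on how $R$ is ordered or divided between the two
sides.  Indeed, naturality of the symmetry moves all of $R$ to the
right of $\phi$, where its permutations commute with $\phi$ by the
interchange law.

\section{Terms and typing rules}\label{sec:rules}

We recall the type theory of~\cite[\S4]{Shu21}, giving a name to the
applications of generators.  Fix a signature $\cG$ and an infinite set
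$\fA$ of \textbf{labels}.  A context $\Gamma$ is a list
$x_1:A_1,\dots,x_m:A_m$ of distinct typed variables.  Their names are
immaterial, so we identify $\Gamma$ with its list of types.

\begin{defn}
  The \textbf{terms}, \textbf{applications} and \textbf{scalars} in
  context $\Gamma$ are generated as follows.
  \begin{enumerate}
  \item Each $x_i$ is a term of type $A_i$.
  \item An application $e$ consists of a generator
    $f\in\cG(\vec B;\vec C)$ and a list $\inn e=\vec N$ of terms of
    types $\vec B$, its \textbf{inputs}.  If $\vec B$ is empty and
    $\vec C$ is not, then $e$ also carries a label $a\in\fA$.
  \item If $\vec C=(C_1,\dots,C_n)$ with $n\ge1$, the \textbf{outputs}
    of $e$ are the $n$ terms $f\s k(\vec N)$ of types $C_k$, written
    $f^a\s k$ in the labelled case.  If $\vec C$ is empty, the only
    output of $e$ is the scalar $f(\vec N)$, which has no type.
  \end{enumerate}
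\end{defn}

We write $\out e$ for the list of outputs, and drop the subscript when
$n=1$.  An output determines its application and its position in that
list.  An \textbf{expression} is a term or a scalar.  Its
\textbf{subexpressions} are itself and, if it is an output of $e$, the
subexpressions of the inputs of $e$.  Variables and applications
without inputs have \textbf{height} $0$.  Any other application has
height one more than the greatest height of its inputs, and an output
has the height of its application.

\begin{defn}
  A \textbf{tuple} $(\vec M\mid\vec Z)$ from $\Gamma$ to $\Delta$
  consists of a list $\vec M$ of terms of types $\Delta$ and a list
  $\vec Z$ of scalars, all in context $\Gamma$.  Two tuples are
  \textbf{equivalent} if they differ by a permutation of $\fA$ and a
  reordering of the scalars.
\end{defn}

No linearity is required of a tuple.  It is imposed by two typing
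rules, which also mark some terms of their conclusions as
\textbf{active}.  In both rules, $e_1,\dots,e_p$ are applications
whose outputs are terms, and $d_1,\dots,d_q$ are applications whose
outputs are scalars, which we also write as $d_j$.  We omit $\Delta$,
since the terms determine it.  The \textbf{identity rule} is
\[
  \frac{\text{no $e_i$ or $d_j$ has inputs}\qquad
        \text{the labels of the $e_i$ are pairwise distinct}}
       {\Gamma\vdash\bigl(\sigma(\vec x,\out e_1,\dots,\out e_p)
         \mid d_1,\dots,d_q\bigr)}
\]
and it makes all terms active.  The \textbf{generator rule}, for
$p+q\ge1$, is
\[
  \frac{\begin{array}{c}
        \Gamma\vdash(\inn e_1,\dots,\inn e_p,\inn d_1,\dots,\inn d_q,
          \vec R\mid\vec Z)\\
        \text{each $\inn e_i$ and each $\inn d_j$ contains an active term}
        \end{array}}
       {\Gamma\vdash\bigl(\sigma(\out e_1,\dots,\out e_p,\vec R)
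         \mid\tau(d_1,\dots,d_q,\vec Z)\bigr)}
\]
and it makes just the outputs of the $e_i$ active.  Here $\sigma$ and
$\tau$ are permutations, subject to the following \textbf{order
conditions}: $\sigma$ keeps the first outputs of $e_1,\dots,e_p$ in
order and keeps $\vec R$ in order, while $\tau$ keeps $d_1,\dots,d_q$
in order and keeps $\vec Z$ in order.

A tuple is \textbf{derivable} if these rules produce it with some
marking.  The equality judgment of the theory is equivalence of
derivable tuples.

\begin{rmk}
  We make explicit two conventions that are tacit in~\cite{Shu21}.
  One is the requirement $p+q\ge1$, which matters only for uniqueness
  of derivations.  The other is that labels are renamed apart before
  two tuples are composed or tensored.
\end{rmk}

\section{Sorting runs}\label{sec:runs}

Fix a context $\Gamma$.  A \textbf{state} is a finite multiset of
expressions, and a tuple \textbf{lists} the state consisting of its
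entries.  An application $e$ can be \textbf{fired} in a state $S$ that
contains $\inn e$ as a submultiset, giving the state
$S-\inn e+\out e$.

\begin{defn}
  A \textbf{run} is a finite sequence of applications that can be
  fired in turn, starting from the state $\{x_1,\dots,x_m\}$, and in
  which no two steps carry the same label.  The last state is its
  \textbf{result}.
\end{defn}

\begin{lem}\label{lem:history}
  No state of a run contains a term twice.  Moreover, the result of a
  run determines its applications, with their multiplicities.
\end{lem}
\begin{proof}
  A term can enter the state only as an initial variable or as one
  particular output of one particular application.  So for the first
  claim, it suffices to show that an application whose outputs are
  terms is never fired twice.  Consider the earliest step that repeats
  such an application $e$.  Since labels are not repeated, $e$ is
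  unlabelled, and so has an input $N$.  Before this step $N$ has
  entered the state at most once, and it was removed by the first
  firing of $e$.  Hence $e$ cannot be fired again, a contradiction.

  Scalars are never removed, so the result exhibits the applications
  with scalar output, with their multiplicities.  Next, firing $e$
  changes the set of subexpressions of the state only by adding the
  outputs of $e$, since each input of $e$ is a subexpression of each
  output.  Thus any other application occurs in the run exactly when
  its outputs are subexpressions of the result, and we have seen that
  it then occurs once.
\end{proof}

Now let $\omega:\cG\to\cP$ be a morphism of signatures into a prop.
By Lemma~\ref{lem:history}, the terms in a state $S$ of a run form a
set.  We assign to each the image of its type under $\omega$, and
write $\Ten S$ for their tensor product, ignoring scalars.  A step
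that fires an application of $f$, taking $S$ to $S'$, gives a morphism
\[
  \id\otimes\omega f\otimes\id:\Ten S\to\Ten S'
\]
as in~\eqref{eq:pad}.  The \textbf{value} of the run is the composite
of these morphisms.

\begin{lem}\label{lem:swap}
  Suppose that $e$ is followed immediately by $e'$ in a run, and that
  $e'$ is no higher than $e$.  Then swapping them gives a run with the
  same result and the same value.
\end{lem}
\begin{proof}
  The inputs of $e'$ are lower than $e'$, so none is an output of $e$.
  Hence the state before $e$ has the form $\inn e+\inn e'+R$.  From it
  the two applications can be fired in either order, leading to
  $\out e+\out e'+R$.  If $f$ and $f'$ are their generators, then in
  the orderings just displayed the two composites are
  \[
    (\id\otimes\omega f'\otimes\id)(\omega f\otimes\id\otimes\id)
    \quad\text{and}\quad
    (\omega f\otimes\id\otimes\id)(\id\otimes\omega f'\otimes\id).
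  \]
  Both equal $\omega f\otimes\omega f'\otimes\id$.
\end{proof}

\begin{prop}\label{prop:value}
  Runs with the same result have the same value.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:history}, two such runs are rearrangements of each
  other.  Order their applications totally, putting lower ones before
  higher ones.  Each run can be sorted into this order by swapping
  adjacent applications that are out of order, and by
  Lemma~\ref{lem:swap} this preserves its value.  After sorting, the
  two runs coincide.
\end{proof}

\section{Derivations as sorted runs}\label{sec:derivations}

\begin{prop}\label{prop:derivable}
  A tuple is derivable if and only if it lists the result of a run.
\end{prop}
\begin{proof}
  Given a derivation, read it from the top and fire the applications
  introduced by each rule.  This is a run, since labelled applications
  are introduced only by the identity rule, where their labels are
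  distinct.

  Conversely, sort a given run by height using Lemma~\ref{lem:swap}.
  It splits into blocks $E_0,\dots,E_H$, where $E_k$ consists of the
  applications of height $k$ and $H$ is the greatest height (or $0$
  for the empty run).  An application of height $k\ge1$ has an input
  of height $k-1$, so $E_1,\dots,E_H$ are nonempty.  Let $S_k$ be the
  state after $E_k$.  We show by induction on $k$ that every tuple $t$
  listing $S_k$ is derivable, with just its terms of height $k$
  active.

  No member of $E_k$ consumes an output of another, so all their
  outputs appear in $t$.  Number the members as $e_1,\dots,e_p$ and
  $d_1,\dots,d_q$, following the order in which their first outputs
  appear in $t$.  If $k=0$, the identity rule now gives $t$.  If
  $k\ge1$, let $\vec R$ and $\vec Z$ be the terms and scalars of $t$
  of height less than $k$, in their order in $t$.  Then
  \[
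    (\inn e_1,\dots,\inn e_p,\inn d_1,\dots,\inn d_q,\vec R\mid\vec Z)
  \]
  lists $S_{k-1}$, so it is derivable with its terms of height $k-1$
  active.  Each member of $E_k$ has such a term as an input, and our
  choices satisfy the order conditions.  So the generator rule gives
  $t$, with the required marking.
\end{proof}

The following is not needed for initiality, but it is the other
principal property of the rules established in~\cite{Shu21}.

\begin{cor}
  A derivable tuple has only one marking and only one derivation.
\end{cor}
\begin{proof}
  By induction down any derivation, the $k$th use of the generator
  rule introduces applications of height exactly $k$, after which the
  active terms are those of height $k$.  Here the identity rule counts
  as $k=0$.  So the greatest height $k$ in the conclusion (or $0$ if
  it is empty) determines the marking and the last rule, and the
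  outputs introduced by that rule are the non-variable entries of
  height $k$.  The terms of the conclusion are distinct, by
  Proposition~\ref{prop:derivable} and Lemma~\ref{lem:history}.  The
  order conditions therefore force the choices made in the preceding
  proof, and with them $\sigma$, $\tau$ and the premise.  Induction on
  $k$ finishes the argument.
\end{proof}

\section{The prop of terms is free}\label{sec:free}

We first make a prop out of all tuples, derivable or not.  Write
$\vec N[\vec M]$ for the simultaneous substitution of $\vec M$ for the
variables of the context of $\vec N$.  It preserves types and leaves
labels alone.

\begin{lem}\label{lem:ambient}
  Equivalence classes of tuples are the morphisms of a prop $\T\cG$,
  with tuples of variables as identities and symmetries, and with
  \begin{align*}
    (\vec N\mid\vec Z)\circ(\vec M\mid\vec Y)
      &=(\vec N[\vec M]\mid\vec Z[\vec M],\vec Y),\\
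    (\vec M\mid\vec Y)\otimes(\vec N\mid\vec Z)
      &=(\vec M,\vec N\mid\vec Y,\vec Z).
  \end{align*}
  Here the two representatives are chosen with disjoint labels, and
  for $\otimes$ also with disjoint variables.
\end{lem}
\begin{proof}
  Since $\fA$ is infinite, any finite family of classes has
  representatives with pairwise disjoint labels.  A bijection between
  finite subsets of $\fA$ extends to a permutation, so two such
  choices differ by a single permutation of $\fA$ and by reorderings
  of scalars.  Hence the operations are well defined, and each axiom
  may be checked on one such choice.

  Up to the order of scalars, the two sides of associativity, of
  interchange, and of naturality of the symmetry are respectively
  \begin{gather*}
    (\vec P[\vec N[\vec M]]\mid
      \vec X[\vec N[\vec M]],\vec Z[\vec M],\vec Y),\\
    (\vec M'[\vec M],\vec N'[\vec N]\mid
      \vec Y'[\vec M],\vec Z'[\vec N],\vec Y,\vec Z),
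    \qquad(\vec N,\vec M\mid\vec Y,\vec Z).
  \end{gather*}
  The unit laws and the associativity of $\otimes$ are immediate.  The
  other axioms involve only tuples of variables, which compose as
  permutations.
\end{proof}

Let $\eta:\cG\to\T\cG$ send each generator to the class of the tuple
of outputs of its application to a list of variables.

A \textbf{word} is a composable sequence of \textbf{letters}, each of
which is a permutation of a list of types or a formal expression
$\id\otimes f\otimes\id$ with $f$ a generator.  For any
$\omega:\cG\to\cP$, a word $W$ has a composite $\omega(W)$ in $\cP$.
Words are composed by concatenation.  To tensor $W$ with $W'$, pad the
letters of $W$ with identities on the right, and follow them by the
letters of $W'$ padded on the left.  Evidently $\omega(-)$ takes these
operations to composition and tensor product in $\cP$.

\begin{lem}\label{lem:words}
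  If a tuple $t$ represents $\eta(W)$, then $t$ lists the result of a
  run whose value under any $\omega$, written in the orderings given
  by $\Gamma$ and $t$, is $\omega(W)$.  Conversely, every tuple that
  lists the result of a run represents some $\eta(W)$.
\end{lem}
\begin{proof}
  Compute $\eta(W)$ one letter at a time, starting from the tuple of
  variables and taking a new label whenever one is needed.  A letter
  $\id\otimes f\otimes\id$ fires an application of $f$ to a block of
  consecutive terms.  A permutation changes only the ordering in which
  the current $\Ten S$ is written.  So we obtain a run with value
  $\omega(W)$, together with a representative of $\eta(W)$ listing its
  result.  Reordering the scalars of this representative affects
  nothing, and permuting its labels amounts to a different choice of
  new labels.  Thus the claim holds for every representative.

  Conversely, any run arises in this way.  Use a permutation before
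  each firing to bring its inputs together, and a final permutation to
  put the terms in the desired order.
\end{proof}

\begin{thm}[Shulman]\label{thm:main}
  The equivalence classes of derivable tuples form a subprop $\F\cG$
  of $\T\cG$ containing the image of $\eta$, and it is the free prop
  on $\cG$.  That is, for every prop $\cP$ and every morphism of
  signatures $\omega:\cG\to\cP$, there is a unique morphism of props
  $\bar\omega:\F\cG\to\cP$ with $\bar\omega\eta=\omega$.
\end{thm}
\begin{proof}
  By Proposition~\ref{prop:derivable} and Lemma~\ref{lem:words}, the
  derivable tuples are exactly the representatives of the morphisms
  $\eta(W)$.  These morphisms form a subprop containing the
  generators, by the operations on words.

  Any extension of $\omega$ must satisfy
  $\bar\omega(\eta(W))=\omega(W)$, which gives uniqueness.  This
  formula is well defined: if $t$ represents both $\eta(W)$ and
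  $\eta(W')$, then by Lemma~\ref{lem:words}, $\omega(W)$ and
  $\omega(W')$ are the values of two runs with the same result,
  written in the same orderings, and so they agree by
  Proposition~\ref{prop:value}.  Finally, $\bar\omega$ preserves
  identities, composition, tensor products, symmetries and generators,
  because both $\eta(-)$ and $\omega(-)$ do so on words.
\end{proof}

The operations of $\F\cG$ are substitution and concatenation, so it is
precisely the prop constructed in~\cite[\S5]{Shu21}.  Since every
representative of one of its morphisms is derivable, we have also
proved the following.

\begin{cor}
  Substitution, concatenation, and exchange on either side of the
  turnstile are admissible rules.\qed
\end{cor}

\section{Adding equations}\label{sec:presentations}

Let $\cR$ be a set of \textbf{axioms}, each a pair of parallel
derivable tuples.  In~\cite[\S6]{Shu21}, the equality judgment for
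$(\cG,\cR)$ is generated by these axioms and by equivalence of tuples.
It is closed under reflexivity, symmetry, transitivity, substitution
on either side, and concatenation.  In other words, it is the least
congruence on the prop $\F\cG$ that contains the axioms.  Write
$\F\langle\cG\mid\cR\rangle$ for the quotient prop.

\begin{thm}[Shulman]
  The prop $\F\langle\cG\mid\cR\rangle$ is presented by $(\cG,\cR)$.
  That is, its morphisms into a prop $\cP$ correspond bijectively to
  those $\omega:\cG\to\cP$ for which $\bar\omega$ identifies the two
  sides of every axiom.
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:main}, each morphism $\F\cG\to\cP$ is
  $\bar\omega$ for a unique $\omega$.  The parallel pairs that it
  identifies form a congruence.  So it factors through the quotient,
  necessarily uniquely, exactly when that congruence contains the
  axioms.
\end{proof}

Regarding $\cR$ as a signature with one generator for each axiom, this
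says that $\F\langle\cG\mid\cR\rangle$ is the coequalizer of the two
morphisms $\F\cR\rightrightarrows\F\cG$.

\section{Examples}

\subsection{Recovering a derivation}

The tuple~\eqref{eq:ex} has four applications, and they can be
arranged into five different runs.  Sorting any of these by height
gives the blocks $\{u\}$, $\{h,g\}$, $\{f\}$.  The proof of
Proposition~\ref{prop:derivable} turns these blocks into the three
lines of the derivation, in which we underline the active terms:
\begin{align*}
  y:E&\vdash\bigl(\underline{y},\underline{u^a\s2},\underline{u^a\s1}
    \mid\ \bigr)\\
  y:E&\vdash\bigl(u^a\s1,\underline{h(y)}\mid g(u^a\s2)\bigr)\\
  y:E&\vdash\bigl(\underline{f(u^a\s1,h(y))}\mid g(u^a\s2)\bigr).
\end{align*}
If the scalar is deleted from~\eqref{eq:ex}, the remaining tuple is
still a morphism of $\T\cG$, but it is not derivable.  By the proof of
Lemma~\ref{lem:history}, a run for it would have to fire just $u$, $h$
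and $f$, and the result would contain $u^a\s2$.

\subsection{Where the labels are used}

Given a further generator $k:(A,B)\to()$, the tuples
\[
  \bigl(\ \mid k(u^a\s1,u^a\s2),\,k(u^b\s1,u^b\s2)\bigr)
  \qquad\text{and}\qquad
  \bigl(\ \mid k(u^a\s1,u^b\s2),\,k(u^b\s1,u^a\s2)\bigr)
\]
are derivable in the empty context and inequivalent.  By
Theorem~\ref{thm:main}, they are different morphisms of the free prop.
Without labels they would be the same tuple: the two firings of $u$
would produce the same terms, and Lemma~\ref{lem:history} would fail.
A generator with inputs needs no label, because its inputs can be
consumed only once.

\end{document}
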